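\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
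\newcommand{\cW}{\mathcal W}
\newcommand{\Ob}{\overline{\mathscr O}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\JL}{\operatorname{JL}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Fil}{\operatorname{Fil}}

\title{On the non-vanishing of the mod $p$ Jacquet--Langlands functor
on parabolic inductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F/\Qp$ be finite and let $\JL_n$ be Scholze's mod $p$
Jacquet--Langlands functor for $\GL_n(F)$. We prove that
$\JL_n(\Ind_P^G\sigma)\neq0$ for every admissible representation $\sigma$
of a Levi subgroup $\GL_k(F)\times\GL_m(F)$ whose restriction to the second
factor is not killed by $\JL_m$. There is no condition on $p$, on $F$, or
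on the action of the first factor. As a consequence, an absolutely
irreducible admissible representation over a finite field is killed by
$\JL_n$ exactly when its last inducing block is a supersingular
representation which is itself killed. A special case is the non-vanishing
conjecture of Hansen and Mann for principal series of $\GL_2(F)$.
The proof is local. It rests on a finiteness theorem for Scholze's functor
in algebraic families of unramified twists.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $F/\Qp$ be a finite extension, with uniformizer $\varpi$ and residue
field of order $q$. For $n\geq1$ put
\[
 C=\widehat{\overline F},\qquad G=G_n=\GL_n(F),\qquad
 K=\GL_n(\cO_F),\qquad X=\PP^{n-1}_C,
\]
and write $D$ for the division algebra with centre $F$ and invariant $1/n$.
The Gross--Hopkins map $\cM\to X$ from the Lubin--Tate space $\cM=\cM_n$
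at infinite level is a pro-\'etale $G$-torsor, equivariant for $D^\times$.
A smooth $\Fp$-representation $\pi$ of $G$ therefore descends to an
\'etale sheaf $\cF_\pi$ on $X$, and we set
\[
 \JL_n(\pi)=R\Gamma_{\et}(X,\cF_\pi),\qquad \JL_n^i(\pi)=H^i\JL_n(\pi).
\]
For $n=1$ this is the vector space $\pi$ placed in degree zero.

Scholze \cite{ScholzeLT} proves that the $\JL_n^i(\pi)$ are admissible
representations of $D^\times$ when $\pi$ is admissible. Much is now known
about the degrees in which they vanish: for parabolic inductions, see Ludwig
\cite{Ludwig}, Johansson--Ludwig--Hansen \cite{JLH} and Yi \cite{Yi}.
It has been harder to show that they are ever nonzero on a given
representation. For $\GL_2(\Qp)$ and $p>3$, Pa\v{s}k\={u}nas
\cite{Paskunas} shows by global methods that the two principal series in a
generic block cannot both be killed. Hu and Wang \cite{HuWang} obtain finer
results for the same group, also globally. Hansen and Mann \cite{HM} prove
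a duality theorem, from which they deduce that neither of the two principal
series is killed. They conjecture the same for $\GL_2(F)$. For general $n$,
their lower bound for the Gelfand--Kirillov dimension
\cite[Theorem~1.6]{HM} leaves open the alternative $\JL_n(\pi)=0$.

In this article we decide the question for parabolic inductions.
Write $n=k+m$ with $k,m\geq1$, and let $P=P_{k,m}\subset G$ be the block
upper-triangular subgroup with Levi factor $G_k\times G_m$.

\begin{theorem}[Theorem~\ref{thm:induction} and
Corollary~\ref{cor:product}]\label{intro:induction}
Let $\sigma$ be an admissible smooth $\Fp$-representation of
$G_k\times G_m$. Then
\[
 \JL_m(\sigma|_{G_m})\neq0\quad\Longrightarrow\quad
 \JL_n(\Ind_P^G\sigma)\neq0 .
\]
If $\sigma=\sigma_1\boxtimes\sigma_2$ with $\sigma_1\neq0$, then
$\JL_n(\Ind_P^G\sigma)=0$ if and only if $\JL_m(\sigma_2)=0$.
\end{theorem}

For example, no nonzero admissible representation induced from $P_{n-1,1}$
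is killed. The representation $\sigma_1$ is arbitrary. It may be
supersingular, of any Gelfand--Kirillov dimension, and it need not lift to
characteristic zero or occur in any global space. The statement has no
classical counterpart, since the classical Jacquet--Langlands transfer is
zero on every proper parabolic induction.

Combined with Herzig's classification \cite{Herzig}, the theorem reduces
the non-vanishing problem for irreducible representations to the
supersingular ones.

\begin{theorem}[Theorem~\ref{thm:irreducible}]
Let $\pi=\Ind(\sigma_1\boxtimes\dots\boxtimes\sigma_r)$ be an absolutely
irreducible admissible representation of $G$ over a finite field of
characteristic $p$. Here the induction is from a block upper-triangular
subgroup, and each $\sigma_i$ is either a supersingular representation of
$G_{n_i}$ with $n_i\geq2$ or a twist of a generalized Steinberg
representation of $G_{n_i}$. Then $\JL_n(\pi)=0$ if and only if $\sigma_r$
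is of the first kind and $\JL_{n_r}(\sigma_r)=0$.
\end{theorem}

We do not decide whether a supersingular representation can be killed.
The conjecture of Hansen and Mann is deduced in Corollary~\ref{cor:HM}.

The main tool concerns families of representations over the ring
$A=\Fp[T^{\pm1}]$. We write $\Ob$ for the \'etale sheaf $\cO^+/p$.

\begin{theorem}[Theorems~\ref{thm:finiteness} and~\ref{thm:generic}]
Let $\Pi$ be a smooth $A[G]$-module whose restriction to $K$ is isomorphic
to $\pi_0\otimes A$, with $\pi_0$ admissible. If $\JL_n(\Pi/(T-1)\Pi)=0$,
then
\[
 H^j_{\et}(X,\cF_\Pi\otimes\Ob)\otimes_A\Fp(T)
\]
is almost zero for every $j$.
\end{theorem}

We apply this to the family obtained by twisting $\sigma$ by the universal
unramified character of $G_k$. Its cohomology is the compactly supported
cohomology of an infinite cyclic cover of $\cM/P$, on which $T$ acts as a
deck transformation. After a further pro-$p$ covering, the Pl\"ucker
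coordinates of a subbundle $\cO^k\subset\cO(1/n)$ on the Fargues--Fontaine
curve give functions $f$ of characteristic $p$ on this cover, with
\[
 T^{\pm1}\circ f\circ T^{\mp1}=f^q .
\]
Every class is killed by some power of $f$. By this relation, a class which
is torsion over $A$ is killed by all the roots $f^{1/p^e}$. This last
property passes to the cohomology of Zariski closed subspaces. We then
restrict to a copy of $\PP^{m-1}_C$ on which $f$ is a nonzero constant, and
conclude that $\JL_m(\sigma|_{G_m})=0$.

The finiteness proof adapts Scholze's Cartan--Serre argument and uses his
local estimate as it stands. The fibration of $\cM/P$ into projective
spaces is due to Hansen \cite[Appendix~A]{JLH}, see also \cite[\S5]{HM}.
The Pl\"ucker morphism was introduced in this setting by Yi \cite{Yi}, who
uses it to prove perfectoidness and vanishing theorems.

\paragraph{Outline of paper}
Section~\ref{sec:families} proves finiteness and generic vanishing for
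families over $A$. Section~\ref{sec:induction} constructs the Pl\"ucker
functions and proves Theorem~\ref{intro:induction}.
Section~\ref{sec:irreducible} treats generalized Steinberg representations
and draws the consequences for irreducible representations.

\section{Finiteness and generic vanishing for families of representations}
\label{sec:families}

Unadorned tensor products are taken over $\Fp$, and all sheaf cohomology on
$X$ and on spaces over $X$ is \'etale. Let $\fm\subset\cO_C$ be the maximal
ideal. A module is almost zero if it is killed by $\fm$. We normalize the
valuation by $v(p)=1$. For rational $\varepsilon\geq0$, the symbol
$p^\varepsilon$ stands for an element of $\overline F$ of valuation
$\varepsilon$. Put
\[
 A=\Fp[T^{\pm1}],\qquad \Lambda=A\otimes\cO_C/p .
\]
A $\Lambda$-module $N$ is almost finitely generated if, for each
$\varepsilon>0$, some finitely generated submodule of $N$ contains
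$p^\varepsilon N$. The same term is used for $\cO_C$-modules.

\begin{definition}\label{def:family}
An \emph{admissible family} is a smooth $A[G]$-module $\Pi$ for which there
is an isomorphism of $A[K]$-modules
\[
 \Pi\cong\pi_0\otimes A,
\]
with $\pi_0$ an admissible smooth $\Fp$-representation of $K$.
\end{definition}

Such a module is free over $A$, and $\Pi/(T-1)\Pi$ is an admissible
representation of $G$. The main result of this section is the following.

\begin{maintheorem}\label{thm:A}
Let $\Pi$ be an admissible family and let $j\geq0$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every sufficiently small compact open subgroup $H\subset D^\times$,
the $\Lambda$-module $H^j(X/H,\cF_\Pi\otimes\Ob)$ is almost finitely
generated.
\item If $\JL_n(\Pi/(T-1)\Pi)=0$, then $\fm\cdot H^j(X,\cF_\Pi\otimes\Ob)$
is a torsion $A$-module.
\end{enumerate}
\end{maintheorem}

The two parts are proved as Theorems~\ref{thm:finiteness}
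and~\ref{thm:generic}.

\subsection{Equivariant cohomology}

For a compact open subgroup $H\subset D^\times$ and an $H$-stable open
$V\subset X$, we write $H^j(V/H,-)$ for the cohomology of the equivariant
\'etale site of \cite[\S2]{ScholzeLT}. The functor $\pi\mapsto\cF_\pi$
takes smooth representations to sheaves on this site. It is exact and
commutes with filtered colimits, because all geometric stalks of $\cF_\pi$
are $\pi$. If $V$ lifts $H$-equivariantly to $\cM/K$, then $\cF_\pi|_V$
depends only on $\pi|_K$.

For quasi-compact $V$ the site is coherent, so its cohomology commutes with
filtered colimits \cite[Lemma~2.7]{ScholzeLT}. By
\cite[Proposition~2.8]{ScholzeLT},
\begin{equation}\label{eq:colimit-H}
 H^j(X,\cG)=\varinjlim_H H^j(X/H,\cG).
\end{equation}
For $H'\subset H$ open and normal, \cite[Proposition~2.9]{ScholzeLT} gives
a Hochschild--Serre spectral sequence for the finite group $H/H'$. In the
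colimit over $H'$ it becomes
\begin{equation}\label{eq:HS}
 E_2^{a,b}=H^a_{\mathrm{cont}}\bigl(H,H^b(X,\cG)\bigr)
 \Longrightarrow H^{a+b}(X/H,\cG).
\end{equation}

We need three statements from \cite[\S3]{ScholzeLT}; see Theorem~3.2, its
proof, and Lemma~3.7 there. An inclusion $U\subset V$ of quasi-compact open
subsets of $X$ is strict if $V$ contains the closure of $U$.

\begin{proposition}[Scholze]\label{prop:Scholze}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For admissible $\pi$, the map
$\JL_n^j(\pi)\otimes\cO_C/p\to H^j(X,\cF_\pi\otimes\Ob)$ is an almost
isomorphism for all $j$.
\item For every $b\geq1$ there are finite affinoid open covers
$\{V_i^{(a)}\}_{i\in I}$ of $X$, for $1\leq a\leq b$, such that the
inclusions $V_i^{(a+1)}\subset V_i^{(a)}$ are strict and each $V_i^{(1)}$
lifts to $\cM/K$.
\item Let $U\subset V$ be a strict inclusion of affinoid opens of $X$, fix a
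lift of $V$ to $\cM/K$, and let $j\geq0$. Every sufficiently small $H$
stabilizes $U$, $V$ and the lift, and has the following property. For each
admissible representation $\pi_0$ of $K$ and each $i\leq j$, the image of
\[
 H^i(V/H,\cF_{\pi_0}\otimes\Ob)\longrightarrow
 H^i(U/H,\cF_{\pi_0}\otimes\Ob)
\]
is almost finitely generated over $\cO_C$.
\end{enumerate}
\end{proposition}

\subsection{Almost finitely generated modules}

The first lemma is a special case of Kiehl's theorem that Tate algebras over
$\cO_C$ are almost noetherian, see \cite{Zavyalov}. In one variable there
is a short proof.

\begin{lemma}\label{lem:noetherian}
Submodules, quotients and extensions of almost finitely generated
$\Lambda$-modules are almost finitely generated.
\end{lemma}

\begin{proof}
Quotients and extensions are immediate. For submodules it is enough to treat
ideals. Indeed, this gives submodules of $\Lambda^s$ by induction on $s$,
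and hence submodules of finitely generated modules. In general, if
$N'\subset N$ and $p^\varepsilon N\subset N_0\subset N$ with $N_0$ finitely
generated, then $p^\varepsilon N'\subset N'\cap N_0$. The same reduction
shows that subquotients of finitely generated $\cO_C$-modules are almost
finitely generated, since this is clear for ideals of $\cO_C$.

Let $I\subset\Lambda$ be a nonzero ideal and let $\varepsilon>0$. For
$0\neq g\in\Lambda$, let $v(g)\in[0,1)$ be the least valuation of a nonzero
coefficient. Choose $0\neq g\in I$ with
\[
 \gamma:=v(g)<\varepsilon+\inf_{0\neq g'\in I}v(g').
\]
Then $p^\varepsilon I\subset p^\gamma\Lambda$, and $g=p^\gamma g_0$ where
$g_0$ has a unit coefficient. The image of $g_0$ in
$\overline{\mathbb F}_p[T^{\pm1}]$ divides some nonzero $h\in A$. Elements
of $\fm\Lambda$ are nilpotent, so a power of $h$ lies in $g_0\Lambda$.
Thus $\Lambda/g_0\Lambda$ is finitely generated over $\cO_C$, and so is its
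quotient $p^\gamma\Lambda/g\Lambda$. The submodule
$(p^\varepsilon I+g\Lambda)/g\Lambda$ is therefore almost finitely
generated over $\cO_C$. It follows that $g$ and finitely many elements of
$p^\varepsilon I$ generate an ideal containing $p^{2\varepsilon}I$.
\end{proof}

The second lemma takes the place of Nakayama's lemma.

\begin{lemma}\label{lem:Nakayama}
Let $N$ be an almost finitely generated $\Lambda$-module such that
$N/(T-1)N$ is almost zero. Then $\fm N$ is a torsion $A$-module.
\end{lemma}

\begin{proof}
Since $\fm^2=\fm$, we have $\fm N\subset(T-1)^eN$ for all $e\geq1$.
Fix $\varepsilon>0$. Choose a map $\Lambda^s\to N$ whose cokernel is killed
by $p^\varepsilon$. Its kernel is almost finitely generated by
Lemma~\ref{lem:noetherian}. Hence there is a finitely presented module $N_1$
and a map $\alpha:N_1\to N$ whose kernel and cokernel are killed by
$p^\varepsilon$.

For $x\in N_1$ write $p^\varepsilon\alpha(x)=(T-1)^ey$ and
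$p^\varepsilon y=\alpha(y_1)$. Then
$p^{2\varepsilon}x-(T-1)^ey_1\in\ker\alpha$, and so
\begin{equation}\label{eq:divisible}
 p^{3\varepsilon}N_1\subset(T-1)^eN_1\qquad(e\geq1).
\end{equation}
The ring $\cO_C/p$ is the union of the finite rings $\cO_L/p$, for $L/\Qp$
finite. We can thus write $N_1=N_2\otimes_{\cO_L}\cO_C$, where $L$ contains
$p^\varepsilon$ and $N_2$ is a finitely generated module over
$A\otimes\cO_L/p$. By faithful flatness of $\cO_L\to\cO_C$, the inclusion
\eqref{eq:divisible} also holds for $N_2$.

Now $N_2$ is finitely generated over the principal ideal domain $A$. Its
torsion-free quotient is free, so it has no nonzero element divisible by all
powers of $T-1$. Hence $hp^{3\varepsilon}N_2=0$ for some nonzero $h\in A$,
which gives $hp^{4\varepsilon}N=0$.
\end{proof}

\subsection{The finiteness theorem and specialization}

\begin{theorem}\label{thm:finiteness}
Let $\Pi$ be an admissible family and let $j\geq0$. For every sufficiently
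small $H$, the $\Lambda$-module $N=H^j(X/H,\cF_\Pi\otimes\Ob)$ is almost
finitely generated.
\end{theorem}

\begin{proof}
Take the covers of Proposition~\ref{prop:Scholze}(2) with $b=j+2$. For
$\varnothing\neq S\subset I$ put $V_S^{(a)}=\bigcap_{i\in S}V_i^{(a)}$, and
lift it to $\cM/K$ using one fixed $i\in S$. Let $H$ be so small that
Proposition~\ref{prop:Scholze}(3) applies to each of the finitely many
inclusions $V_S^{(a+1)}\subset V_S^{(a)}$.

The lift and Definition~\ref{def:family} identify $\cF_\Pi$ with
$\cF_{\pi_0}\otimes A$ on $V_S^{(1)}/H$. By coherence,
\[
 H^t(V_S^{(a)}/H,\cF_\Pi\otimes\Ob)\cong
 H^t(V_S^{(a)}/H,\cF_{\pi_0}\otimes\Ob)\otimes A .
\]
This isomorphism is $\Lambda$-linear and compatible with restriction in $a$.
Consider the \v Cech spectral sequences
\[
 E_1^{s,t}(a)=\bigoplus_{|S|=s+1}H^t(V_S^{(a)}/H,\cF_\Pi\otimes\Ob)
 \Longrightarrow H^{s+t}(X/H,\cF_\Pi\otimes\Ob).
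\]
For $t\leq j$, the image of $E_1^{s,t}(a)\to E_1^{s,t}(a+1)$ is then almost
finitely generated over $\Lambda$. By Lemma~\ref{lem:noetherian} the same
holds for the image on $E_\infty^{s,t}$, which is a subquotient of it.

Let $\Fil^\bullet_{(a)}$ be the filtration of $N$ given by the $a$-th
spectral sequence. The restriction maps induce the identity of $N$. So we
have shown that
\[
 \Fil^s_{(a)}\big/\bigl(\Fil^s_{(a)}\cap\Fil^{s+1}_{(a+1)}\bigr)
 \qquad(0\leq s\leq j,\ 1\leq a\leq j+1)
\]
is almost finitely generated. Put
$N^s=\bigcap_{0\leq s'\leq s}\Fil^{s'}_{(s'+1)}$. Then $N^0=N$ and
$N^{j+1}=0$, and $N^s/N^{s+1}$ embeds in the displayed module for $a=s+1$.
Lemma~\ref{lem:noetherian} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:generic}
Let $\Pi$ be an admissible family and put $\pi=\Pi/(T-1)\Pi$. If
$\JL_n(\pi)=0$, then $\fm\cdot H^j(X,\cF_\Pi\otimes\Ob)$ is a torsion
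$A$-module for every $j$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:Scholze}(1), all the groups
$H^i(X,\cF_\pi\otimes\Ob)$ are almost zero. By \eqref{eq:HS}, so is
$H^j(X/H,\cF_\pi\otimes\Ob)$ for every $H$. Put
$N_H=H^j(X/H,\cF_\Pi\otimes\Ob)$. The exact sequence
\[
 0\longrightarrow\Pi\xrightarrow{\ T-1\ }\Pi\longrightarrow\pi
 \longrightarrow0
\]
embeds $N_H/(T-1)N_H$ in that almost zero module. For small $H$,
Theorem~\ref{thm:finiteness} and Lemma~\ref{lem:Nakayama} show that
$\fm N_H$ is torsion over $A$. Now use \eqref{eq:colimit-H}.
\end{proof}

\begin{remark}
The comparison of Proposition~\ref{prop:Scholze}(1) was applied only to the
admissible representation $\pi$. We make no finiteness claim for
$\JL_n(\Pi)$ itself.
\end{remark}

\section{Non-vanishing of Jacquet--Langlands on parabolic inductions}
\label{sec:induction}

Fix $n=k+m$ with $k,m\geq1$. Let $P\subset G$ be the stabilizer of the span
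of the first $k$ basis vectors, and let $\sigma$ be an admissible smooth
$\Fp$-representation of $G_k\times G_m$, inflated to $P$. For $g\in P$ let
$g_1\in G_k$ be its first diagonal block, and put $\delta(g)=\det g_1$.
We use the decomposition
\[
 F^\times=\varpi^{\Z}\times\mu\times U_1,\qquad
 \mu=\mu_{q-1}(F),\qquad U_e=1+\varpi^e\cO_F,
\]
and the closed normal subgroups
\[
 Q=\delta^{-1}(\mu)\ \subset\ P'=\delta^{-1}(\varpi^{\Z}\mu)\ \subset\ P,
 \qquad P'/Q\cong\Z,\qquad P/P'\cong U_1 .
\]
Let $P$ act on $A$ through the character $g\mapsto T^{\nu(g)}$, where
$\delta(g)\in\varpi^{\nu(g)}\cO_F^\times$.

\subsection{The infinite cyclic cover of the parabolic quotient}

Consider the diamonds
\[
 \widetilde Y=\cM/Q\xrightarrow{\ u\ }Y=\cM/P'\xrightarrow{\ \vartheta\ }X .
\]
The map $u$ is an \'etale $\Z$-torsor. We have $G/P'=K/(K\cap P')$. So over
an affinoid of $X$ which lifts to $\cM/K$, the map $\vartheta$ is a
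cofiltered limit of finite \'etale maps. In particular $Y$ is a spatial
diamond, and its cohomology commutes with filtered colimits. A smooth
representation $\rho$ of $P'$ defines an \'etale sheaf $\cF_\rho$ on $Y$ by
descent from $\cM$. The sheaf $\Ob$ is compatible with quasi-pro-\'etale
pullback, and its stalk at a geometric point $\Spa(C',C'^+)$ is $C'^+/p$.

\begin{definition}\label{def:Hc}
Put $\cG=u^*(\cF_\sigma\otimes\Ob)$. For a closed subdiamond
$i:W\to\widetilde Y$, set
\[
 \cG_W=i_*i^*\cG,\qquad H^j_c(W)=H^j(Y,u_!\cG_W).
\]
\end{definition}

The ring $R=\cO^{\flat+}(\widetilde Y)$ is a perfect
$\cO_{C^\flat}$-algebra. It acts on all the $\cG_W$ and $H^j_c(W)$ through
the isomorphism $\cO^{\flat+}/p^\flat\cong\Ob$. The maximal ideal
$\fm^\flat\subset\cO_{C^\flat}$ maps onto $\fm/p$, so the two notions of
almost zero module agree.

As a representation of $P'$, the ring $A$ is the compact induction of the
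trivial representation of $Q$. Hence
\begin{equation}\label{eq:projection}
 u_!\cG\cong\cF_{\sigma\otimes A}\otimes\Ob,
\end{equation}
and $H^j_c(\widetilde Y)$ is also an $A$-module. The two actions are easily
described on stalks. The stalk of $u_!\cG$ at $y$ is a direct sum of copies
of $(\cF_\sigma\otimes\Ob)_y$, indexed by the lifts $\tilde y$ of $y$.
An element $h\in R$ multiplies the summand $\tilde y$ by $h(\tilde y)$.
The element $T$ permutes the summands by a generator of the deck group.

\begin{lemma}\label{lem:Shapiro}
For every smooth $\Fp$-representation $\rho$ of $P'$, there is a natural
isomorphism
\[
 H^j\bigl(X,\cF_{\Ind_{P'}^G\rho}\otimes\Ob\bigr)\cong
 H^j(Y,\cF_\rho\otimes\Ob).
\]
\end{lemma}

\begin{proof}
This is the usual argument, as in \cite[\S5.2]{JLH}. Evaluation at $1$ gives
a map
\[
 \cF_{\Ind_{P'}^G\rho}\otimes\Ob\longrightarrow
 R\vartheta_*(\cF_\rho\otimes\Ob).
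\]
We compare stalks at a geometric point $S=\Spa(C',C'^+)$ of $X$, lifted to
$\cM$. The map $\vartheta$ is quasi-compact and quasi-separated. By
quasi-pro-\'etale base change \cite[\S16]{ScholzeDiamonds}, the stalk of the
target is the cohomology of $S\times_XY=S\times G/P'$. This space is strictly
totally disconnected, so there is no higher cohomology. The sections are
$\Ind_{P'}^G(\rho\otimes C'^+/p)$. Since $G/P'$ is compact, this equals
$(\Ind_{P'}^G\rho)\otimes C'^+/p$, which is the stalk of the source.
\end{proof}

\begin{proposition}\label{prop:torsion}
If $\JL_n(\Ind_P^G\sigma)=0$, then $\fm\cdot H^j_c(\widetilde Y)$ is a
torsion $A$-module for every $j$.
\end{proposition}

\begin{proof}
Let $B_e$ be the space of $\Fp$-valued functions on $U_1/U_e$, on which $P$
acts through $P/P'$. Put
\[
 \pi_e=\Ind_P^G(\sigma\otimes B_e),\qquad
 \Pi_e=\Ind_P^G(\sigma\otimes B_e\otimes A).
\]
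The group $U_1/U_e$ is a finite $p$-group. So $\pi_e$ is a finite successive
extension of copies of $\Ind_P^G\sigma$. Hence $\pi_e$ is admissible and
$\JL_n(\pi_e)=0$.

We have $G=KP$, and $K\cap P$ acts trivially on $A$. Restriction of functions
to $K$ therefore gives $\Pi_e|_K\cong\pi_e|_K\otimes A$. Thus $\Pi_e$ is an
admissible family, with $\Pi_e/(T-1)\Pi_e=\pi_e$, and
Theorem~\ref{thm:generic} applies to it. Finally,
$\varinjlim_e\Pi_e=\Ind_{P'}^G(\sigma\otimes A)$. By \eqref{eq:projection}
and Lemma~\ref{lem:Shapiro} there is a $\Lambda$-linear isomorphism
\[
 H^j_c(\widetilde Y)\cong\varinjlim_eH^j(X,\cF_{\Pi_e}\otimes\Ob),
\]
which proves the assertion.
\end{proof}

\subsection{Pl\"ucker coordinates}

For a perfectoid space $S$ over $C$, let $\mathcal X_S$ be the
Fargues--Fontaine curve of $S^\flat$ relative to $F$. It contains $S$ as a
Cartier divisor. Put $\cE=\cO(1/n)$. By \cite{SW}, see also
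\cite[Appendix~A]{JLH}, the set $\cM(S)$ consists of the injections
\[
 (s_1,\dots,s_n):\cO^n\longrightarrow\cE
\]
on $\mathcal X_S$ whose cokernel is a line bundle on the divisor $S$. The
group $G$ acts on the right by precomposition.

We use the classification of vector bundles on $\mathcal X_C$ \cite{FF},
together with two facts from \cite[Propositions~II.2.2 and~II.2.5]{FS}.
First, $H^0(\mathcal X_S,\cO)=\underline F(S)$, and $H^1(\mathcal X_S,\cO)$
vanishes pro-\'etale locally on $S$. Second, for $S=\Spa(B,B^+)$ there is a
functorial bijection
\[
 \lambda:B^{\flat\circ\circ}\xrightarrow{\ \sim\ }H^0(\mathcal X_S,\cO(1)),
 \qquad \lambda(x)=\sum_{i\in\Z}\varpi^i[x^{q^{-i}}].
\]
Identifying $\mu$ with $\mathbb F_q^\times$, the formula shows that
\begin{equation}\label{eq:lambda}
 \varpi\lambda(x)=\lambda(x^q),\qquad
 \zeta\lambda(x)=\lambda(\zeta x)\quad(\zeta\in\mu).
\end{equation}

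\begin{lemma}\label{lem:embedding}
Put $r=\binom nk$. There is a map
$\ell=(\ell_1,\dots,\ell_r):\bigwedge^k\cE\to\cO(1)^r$ on $\mathcal X_C$
which is injective on global sections over $\mathcal X_S$ for every $S$.
\end{lemma}

\begin{proof}
The bundle $\cW=(\bigwedge^k\cE)^\vee(1)$ is semistable of rank $r$ and of
slope $1-k/n>0$. Choose an injection $\cO^s\to\cW$ with $s$ maximal, and let
$\cW_0$ be the saturation of its image. Every nonzero quotient bundle of
$\cW_0$ has a nonzero section. So the slopes of $\cW_0$ are nonnegative, and
$H^1(\cW_0)=0$. If $\cW/\cW_0$ were nonzero, it would have positive slopes,
hence a nonzero section. This section would lift to $\cW$, contradicting
maximality. Thus $s=r$.

Dualizing gives a map $\ell$ with $\det\ell\neq0$. The determinant stays
nonzero over every geometric point of $S$, so $\ell$ stays injective there.
A section of a vector bundle on $\mathcal X_S$ which vanishes over all
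geometric points of $S$ is zero.
\end{proof}

Define functions $x_1,\dots,x_r\in\cO^{\flat+}(\cM)$ by
\[
 \lambda(x_i)=\ell_i(w),\qquad w=s_1\wedge\dots\wedge s_k .
\]
They are topologically nilpotent at every point. An element $g\in P$
multiplies $w$ by $\delta(g)$. By \eqref{eq:lambda}, every monomial $x^I$ of
total degree $q-1$ is $Q$-invariant, so it belongs to $R$. Moreover, an
element $g\in P'$ with $\delta(g)=\varpi$ transforms $x^I$ into $(x^I)^q$.

Fix a point of $\cM(C)$. Let $\iota:\cO^k\to\cE$ be given by its first $k$
sections, and let $w_0$ and $a_i\in\fm^\flat$ be the values of $w$ and $x_i$
at this point. Since $w_0\neq0$, we may assume $a_1\neq0$. We put
\begin{equation}\label{eq:fZ}
 f=x_1^{q-1}\in R,\qquad
 Z=\bigl\{x^I=a^I\text{ for all }|I|=q-1\bigr\}\subset\widetilde Y .
\end{equation}

\begin{lemma}\label{lem:fibre}
There is an isomorphism $Z\cong\PP^{m-1}_C$ which identifies $\cG|_Z$ with
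$\cF_{\sigma|_{G_m}}\otimes\Ob$. For every $j$, the module $H^j_c(Z)$ is
almost isomorphic to $\JL_m^j(\sigma|_{G_m})\otimes\cO_C/p$.
\end{lemma}

\begin{proof}
The saturation of $\iota(\cO^k)$ has slope at most $1/n$ and rank $k<n$, so
its degree is zero. Hence $\iota(\cO^k)$ is a subbundle. The quotient
$\cE'$ has rank $m$, degree one and positive slopes, so
$\cE'\cong\cO(1/m)$.

Let $(s_1,\dots,s_n)$ be an $S$-point of $\cM$. The equations of $Z$ say
that $x_i=\zeta a_i$ for all $i$, with one $\zeta\in\underline\mu(S)$. To see
this, use first the monomial $x_1^{q-1}$ and then the monomials
$x_1^{q-2}x_i$. By \eqref{eq:lambda} and Lemma~\ref{lem:embedding}, this
is equivalent to $w=\zeta w_0$. In that case $s_i\wedge w_0=0$ for $i\leq k$,
so these $s_i$ are sections of the subbundle $\iota(\cO^k)$. Thus the
condition becomes
\[
 (s_1,\dots,s_k)=\iota\circ g_1,\qquad
 g_1\in\underline{G_k}(S),\quad\det g_1\in\underline\mu(S).
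\]
Let $\cM_\iota\subset\cM$ be the locus where $(s_1,\dots,s_k)=\iota$, and
let $P_\iota=\{g\in P:g_1=1\}$. We have shown that the preimage of $Z$ in
$\cM$ is $\cM_\iota\times^{P_\iota}Q$. In particular
$Z=\cM_\iota/P_\iota$.

For any sections $s_{k+1},\dots,s_n$ of $\cE$, the map
$(\iota,s_{k+1},\dots,s_n):\cO^n\to\cE$ has the same kernel and cokernel as
the induced map $\cO^m\to\cE'$. This defines a morphism
$\cM_\iota\to\cM_m$, equivariant for $P_\iota\to G_m$. Sections of $\cE'$
lift to $\cE$ pro-\'etale locally, uniquely up to $\underline F^k$. So the
morphism is a torsor under the unipotent radical of $P$, which is the kernel
of $P_\iota\to G_m$ and acts trivially on $\sigma$. Hence
$Z\cong\cM_m/G_m=\PP^{m-1}_C$, with the stated identification of sheaves.

In particular $Z$ is quasi-compact. Over a quasi-compact \'etale
$Y'\to Y$ which splits $u$, it meets only finitely many sheets. It follows
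that $u_!\cG_Z=Ru_*\cG_Z$, and so
\[
 H^j_c(Z)=H^j\bigl(\PP^{m-1}_C,\cF_{\sigma|_{G_m}}\otimes\Ob\bigr).
\]
The representation $\sigma|_{G_m}$ is the union of the admissible
representations $\sigma^{K'}$, for $K'\subset G_k$ compact open. Apply
Proposition~\ref{prop:Scholze}(1) for $G_m$ to these and pass to the
colimit.
\end{proof}

\subsection{Restriction to Zariski closed subspaces}

Let $\fa\subset R$ be the ideal generated by the elements
$tf^{1/p^e}$, for $t\in\fm^\flat$ and $e\geq0$. Then $\fa^2=\fa$. So the
$R$-modules killed by $\fa$ are closed under subquotients, extensions and
filtered colimits. They include the almost zero modules.

\begin{lemma}\label{lem:roots}
If $\fm\cdot H^j_c(\widetilde Y)$ is a torsion $A$-module, then $\fa$ kills
$H^j_c(\widetilde Y)$.
\end{lemma}

\begin{proof}
The function $f$ is nilpotent in every stalk of $\Ob$. So $\cG$ is the union
of its subsheaves $\cG[f^N]$. Both $u_!$ and $H^j(Y,-)$ commute with filtered
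colimits. Hence every element of $H^j_c(\widetilde Y)$ is killed by a power
of $f$.

Let $c\in H^j_c(\widetilde Y)$ be torsion over $A$. Then $Ac$ is a finite
set, so there is a single $N$ with $f^NT^ic=0$ for all $i\in\Z$. One of the
two generators of the deck group transforms $f$ into $f^q$. By the
description of the actions after \eqref{eq:projection}, the operators
$T^{-i}f^NT^i$, for $i\in\Z$, are exactly the operators $f^{Nq^i}$, for
$i\in\Z$. They all kill $c$. Letting $i\to-\infty$, we find that
$f^{1/p^e}c=0$ for every $e$. Apply this to $c=tc'$, with $t\in\fm^\flat$
and $c'$ arbitrary.
\end{proof}

The next lemma uses the familiar principle that, over a perfect ring, the
ideal $(z^{1/p^\infty})$ plays the role of extension by zero from
$\{z\neq0\}$; compare \cite{BhattLurie}.

\begin{lemma}\label{lem:restriction}
Let $W\subset\widetilde Y$ be a closed subdiamond, let $z\in R$, and put
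$W'=W\cap\{z=0\}$. If $\fa$ kills $H^j_c(W)$ for all $j$, then $\fa$ kills
$H^j_c(W')$ for all $j$.
\end{lemma}

\begin{proof}
Let $\cH$ be the colimit of copies of $\cG_W$ indexed by $e\geq0$, where the
map from the $e$-th copy to the next one is multiplication by
$z^{1/p^e-1/p^{e+1}}$. Multiplication by $z^{1/p^e}$ on the $e$-th copy
defines a map $\cH\to\cG_W$. We claim that
\begin{equation}\label{eq:almost-exact}
 0\longrightarrow\cH\longrightarrow\cG_W\longrightarrow\cG_{W'}
 \longrightarrow0
\end{equation}
is a complex whose cohomology sheaves are killed by $\fm^\flat$.

We check this at a geometric point $y=\Spa(C',C'^+)$ of $W$; elsewhere all
three stalks vanish. Put $V=C'^{\flat+}$, so that
$\cG_y\cong\sigma\otimes V/p^\flat$. If $z(y)=0$, then $\cH_y=0$ and the
second map is an isomorphism at $y$. If $z(y)\neq0$, then $\cG_{W',y}=0$
and the first map is
\[
 \sigma\otimes\bigl(J\otimes_VV/p^\flat\bigr)\longrightarrow
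 \sigma\otimes V/p^\flat,\qquad J=\bigcup_ez(y)^{1/p^e}V .
\]
Its kernel and cokernel are $\sigma\otimes\operatorname{Tor}_1^V(V/J,V/p^\flat)$
and $\sigma\otimes V/(J,p^\flat)$, which are killed by $J$. For
$t\in\fm^\flat$ and large $e$, the element $t^{p^e}/z(y)$ is topologically
nilpotent, and so it lies in $V$. Thus $\fm^\flat\subset J$, and the claim
follows.

The module $H^j(Y,u_!\cH)$ is a colimit of copies of $H^j_c(W)$ along
$R$-linear maps, so it is killed by $\fa$. The functor $u_!$ is exact.
Hence \eqref{eq:almost-exact} gives a sequence
\[
 H^j_c(W)\longrightarrow H^j_c(W')\longrightarrow H^{j+1}(Y,u_!\cH)
\]
which is defined and exact in the category of $R$-modules modulo almost zero
modules. Its outer terms are killed by $\fa$, and so is its middle term.
\end{proof}

\subsection{The non-vanishing theorem}

\begin{theorem}\label{thm:induction}
Let $\sigma$ be an admissible smooth $\Fp$-representation of
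$G_k\times G_m$. If $\JL_n(\Ind_P^G\sigma)=0$, then
$\JL_m(\sigma|_{G_m})=0$. In particular, if $m=1$ and $\sigma\neq0$, then
$\JL_n(\Ind_P^G\sigma)\neq0$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:torsion} and Lemma~\ref{lem:roots}, the ideal $\fa$
kills $H^j_c(\widetilde Y)$ for all $j$. The subspace $Z$ of \eqref{eq:fZ}
is cut out by the finitely many elements $x^I-a^I$ of $R$. Applying
Lemma~\ref{lem:restriction} to them one at a time, we find that $\fa$ kills
$H^j_c(Z)$ for all $j$.

On $\cG_Z$, the function $f^{1/p^e}$ acts as the constant
$a_1^{(q-1)/p^e}$. Since $a_1\neq0$, the elements $ta_1^{(q-1)/p^e}$
generate $\fm^\flat$. Hence $H^j_c(Z)$ is almost zero. By
Lemma~\ref{lem:fibre}, so is the free $\cO_C/p$-module
$\JL_m^j(\sigma|_{G_m})\otimes\cO_C/p$. It must therefore have rank zero.
\end{proof}

\begin{corollary}\label{cor:product}
Let $\mathbb F/\Fp$ be finite. Let $\sigma_1\neq0$ and $\sigma_2$ be
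admissible smooth $\mathbb F$-representations of $G_k$ and $G_m$. Then
\[
 \JL_n\bigl(\Ind_P^G(\sigma_1\boxtimes_{\mathbb F}\sigma_2)\bigr)=0
 \quad\Longleftrightarrow\quad\JL_m(\sigma_2)=0 .
\]
\end{corollary}

\begin{proof}
The restriction of $\sigma_1\boxtimes_{\mathbb F}\sigma_2$ to $G_m$ is a
nonempty direct sum of copies of $\sigma_2$. So the implication from left to
right is Theorem~\ref{thm:induction}.

The converse is due to Hansen and Mann. Their partial K\"unneth formula
\cite[Theorem~5.2]{HM} reads
\[
 \JL_n\bigl(\Ind_P^G(\sigma_1\boxtimes_{\Fp}\sigma_2)\bigr)\cong
 R\Gamma\bigl(W_{n,m},\,h_1^*\sigma_1\otimes h_2^*\JL_m(\sigma_2)\bigr),
\]
for a diamond $W_{n,m}$ with maps $h_1,h_2$ to the relevant classifying
stacks. The right side vanishes if $\JL_m(\sigma_2)$ does. Finally,
$\sigma_1\boxtimes_{\mathbb F}\sigma_2$ is a direct summand of
$\sigma_1\boxtimes_{\Fp}\sigma_2$.
\end{proof}

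\section{Irreducible representations and Gelfand--Kirillov dimension}
\label{sec:irreducible}

Let $\mathbb F$ be a finite field of characteristic $p$. Representations
over $\mathbb F$ are regarded as representations over $\Fp$ when we apply
$\JL_n$. The vanishing of $\JL_n(\pi)$ is not affected by a finite extension
of $\mathbb F$.

\subsection{Generalized Steinberg representations}

For $I\subset\{1,\dots,n-1\}$, let $P_I\subset G$ be the common stabilizer
of the spans of the first $i$ basis vectors, for $i\in I$. Put
\[
 \Sp_I=\Ind_{P_I}^G\mathbb F\Big/\sum_{I'\subsetneq I}\Ind_{P_{I'}}^G\mathbb F .
\]
Thus $\Sp_\varnothing$ is the trivial representation. These representations
are not parabolically induced. Their non-vanishing is instead a formal
consequence of the following theorem \cite[Theorem~D]{Yi}.

\begin{proposition}[Yi]\label{prop:Yi}
For every admissible representation $\sigma$ of $G_k\times G_m$, one has
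$\JL_n^i(\Ind_{P_{k,m}}^G\sigma)=0$ for $i>n+m-2$.
\end{proposition}

\begin{lemma}\label{lem:Steinberg}
For every $I$ and every smooth character $\eta:F^\times\to\mathbb F^\times$,
\[
 \JL_n^{2n-2-|I|}\bigl(\Sp_I\otimes_{\mathbb F}(\eta\circ\det)\bigr)\neq0 .
\]
\end{lemma}

\begin{proof}
The finite local system $\cF_{\eta\circ\det}$ is constant, because $X$ has
no nontrivial finite \'etale covers. So we may assume $\eta=1$. By
\cite[\S6]{SS}, the complex
\[
 C^a=\bigoplus_{I'\subset I,\ |I'|=a}\Ind_{P_{I'}}^G\mathbb F
 \qquad(0\leq a\leq|I|)
\]
is quasi-isomorphic to $\Sp_I[-|I|]$. This gives a spectral sequence
\[
 E_1^{a,b}=\JL_n^b(C^a)\Longrightarrow\JL_n^{a+b-|I|}(\Sp_I).
\]
If $|I'|=a\geq1$, the last block of $P_{I'}$ has size at most $n-a$. By
transitivity of induction and Proposition~\ref{prop:Yi}, we get
$E_1^{a,b}=0$ for $a\geq1$ and $b>2n-2-a$. So every differential
$E_a^{0,2n-2}\to E_a^{a,2n-1-a}$ vanishes. No differential enters the
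column $a=0$. Therefore
\[
 E_\infty^{0,2n-2}=H^{2n-2}(X,\mathbb F)\neq0 .\qedhere
\]
\end{proof}

\subsection{Reduction to supersingular representations}

Let $\pi$ be an absolutely irreducible admissible $\mathbb F$-representation
of $G$. We use Herzig's classification \cite[Theorem~1.1]{Herzig} and its
descent to fields which are not algebraically closed \cite{HV}. After a
finite extension of $\mathbb F$, and after conjugating the parabolic subgroup
to be upper-triangular, we have
\begin{equation}\label{eq:Herzig}
 \pi\cong\Ind_{P_I}^G(\sigma_1\boxtimes\dots\boxtimes\sigma_r).
\end{equation}
Here $P_I$ has blocks of sizes $n_1,\dots,n_r$. Each $\sigma_i$ is either
supersingular with $n_i\geq2$, or a twist of a generalized Steinberg
representation of $G_{n_i}$ by a character of the determinant.

\begin{theorem}\label{thm:irreducible}
With the notation \eqref{eq:Herzig}, we have $\JL_n(\pi)=0$ if and only if
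$n_r\geq2$, the representation $\sigma_r$ is supersingular, and
$\JL_{n_r}(\sigma_r)=0$. In particular $\JL_n(\pi)\neq0$ whenever
$\sigma_r$ is a character or a twisted generalized Steinberg representation,
whatever the other blocks are.
\end{theorem}

\begin{proof}
We claim that $\JL_n(\pi)=0$ if and only if $\JL_{n_r}(\sigma_r)=0$. For
$r=1$ there is nothing to prove. For $r\geq2$, induce the first $r-1$ blocks
to a nonzero admissible representation of $G_{n-n_r}$, and apply
Corollary~\ref{cor:product} with $m=n_r$. By Lemma~\ref{lem:Steinberg},
the vanishing of $\JL_{n_r}(\sigma_r)$ is possible only in the supersingular
case.
\end{proof}

\subsection{The conjecture of Hansen and Mann}

We write $\dim$ for the Gelfand--Kirillov dimension, and $\omega$ for the
mod $p$ cyclotomic character viewed as a character of $F^\times$.

\begin{corollary}\label{cor:HM}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
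\item Let $\sigma$ be an admissible representation of $G_k\times G_m$ with
$\JL_m(\sigma|_{G_m})\neq0$. If $\pi=\Ind_P^G\sigma$ is Cohen--Macaulay,
then
\[
 \max_i\,\dim_{D^\times}\JL_n^i(\pi)\geq\dim_G\pi-(2n-2).
\]
\item Let $n=2$, and let $\chi_1,\chi_2:F^\times\to\Fp^\times$ be smooth
characters with $\chi_1/\chi_2\neq\omega^{\pm1}$. Then
\[
 \tau(\chi_1,\chi_2)=\JL_2^1\bigl(\Ind_P^G(\omega\chi_1\boxtimes\chi_2)\bigr)
\]
is nonzero, of dimension $[F:\Qp]$.
\end{enumerate}
\end{corollary}

\begin{proof}
For Cohen--Macaulay $\pi$, \cite[Theorem~1.6]{HM} states that either
$\JL_n(\pi)=0$ or the inequality in (1) holds. Theorem~\ref{thm:induction}
excludes the first case.

In (2), the groups $\JL_2^0$ and $\JL_2^2$ of this principal series vanish,
as recalled before \cite[Theorem~1.7]{HM}. So Theorem~\ref{thm:induction}
with $m=1$ gives $\tau(\chi_1,\chi_2)\neq0$, which is the conjecture stated
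there. The dimension is then given by \cite[Theorem~1.7]{HM}.
\end{proof}

\end{document}
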